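\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\teh}{t_{\mathrm{E}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{The worst-case quantum-classical discrepancy is $\hbar^2D^{-\frac32}$,\\ and it saturates in time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
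Phase-space diffusion of strength $D$ can keep a quantum system close to its classical counterpart past the Ehrenfest time $\teh\sim\log\hbar^{-1}$. Hern\'andez, Ranard and Riedel located the threshold at $D\sim\hbar^{\frac43}$, up to logarithms on both sides. Their upper bound on the discrepancy grows linearly in time, and their counterexample needs $D\ll\hbar^{\frac43}/\log\hbar^{-1}$ and a driving schedule tuned to $\hbar$. We show that the worst-case discrepancy at the Ehrenfest time has the exact order $\min(1,\hbar^2D^{-\frac32})$. The lower bound is attained by one time-independent Hamiltonian and one smooth observable, neither of which depends on $\hbar$ or $D$. We also prove a bound that is uniform in time. For any Hamiltonian with bounded derivatives of order two and higher, the Wigner function and the classical density differ on bounded regions by $O(\hbar^2D^{-\frac32}\log D^{-1})$ in $L^1$ for all $t\ge1$, whenever this quantity is small. No mixing assumption is needed.
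\end{abstract}

\section{Introduction}

A closed chaotic system is only guaranteed to follow its classical limit until the Ehrenfest time $\teh\sim\log\hbar^{-1}$, in units set by the classical Hamiltonian. An environment can prolong the agreement by destroying superpositions \cite{ZP}. In the simplest model the environment causes diffusion of strength $D$ on phase space, and one compares the solution $\rho_t$ of a Lindblad equation with the solution $f_t$ of a Fokker-Planck equation. How large can the discrepancy between them be, and does it keep growing?

The relevant parameter is
\begin{equation}
\eps:=\hbar^2D^{-\frac32}.
\end{equation}
It was identified in studies of a kicked oscillator \cite{TMD,WT}, where the $L^1$ distance between the Wigner function and $f_t$ was found to scale with $\eps$. For suitable mixtures of Gaussian initial states, Hern\'andez, Ranard and Riedel \cite{HRR1,HRR2} proved
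\begin{equation}\label{eq:old-upper}
\Bigl|\Tr[\rho_t\hat a]-\int f_t\,a\Bigr|\le Ct\,(\eps+\hbar^{\frac12})\,(\|\hat a\|_{\rm op}+\|a\|_{L^\infty}),
\end{equation}
where $\hat a$ is the Weyl quantization of $a$. Related estimates hold in Hilbert-Schmidt norm \cite{GZ}, in trace norm for $D\gtrsim\hbar$ \cite{Li}, and for diffusion in momentum alone \cite{Smith}. All of them grow at least linearly in $t$.

In the other direction, Hern\'andez, Ranard and Riedel \cite{HRR3} constructed a driven system in which a smooth observable has discrepancy at least
\begin{equation}\label{eq:old-lower}
c-C(1+\log\hbar^{-1})\,\hbar^{-\frac43}D
\end{equation}
at a time $O(\teh)$. Their Hamiltonian stretches a coherent state, bends it with a cubic potential, and then stretches it in the conjugate direction. The switching times depend on $\hbar$.

These results leave three questions. First, at $t\sim\teh$ neither bound decides whether correspondence holds in the window
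\begin{equation}\label{eq:window}
\hbar^{\frac43}(\log\hbar^{-1})^{-1}\ll D\lesssim\hbar^{\frac43}(\log\hbar^{-1})^{\frac23}.
\end{equation}
Second, \eqref{eq:old-lower} comes from perturbing the closed system. Even without its logarithm, it would not determine the size of the discrepancy once $D/\hbar^{\frac43}$ is large. Third, \eqref{eq:old-upper} says nothing after time $\eps^{-1}$, so decoherence might only postpone the breakdown. Bounds uniform in time are listed as open in the recent work \cite{Seibold}, which finds that the long-time and classical limits fail to commute in a model with friction.

For the dynamics studied in \cite{HRR3}, we settle the first two questions up to constants and the third up to one logarithm.

\subsection{Main result}

Write $z=(x,p)\in\R^{2d}$. We call a real Hamiltonian $H(t,z)$ \emph{admissible} if it and all its $z$-derivatives are continuous in $(t,z)$, and
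\[
|\partial_z^\alpha H(t,z)|\le C_\alpha\qquad\text{for all }|\alpha|\ge2 .
\]
The quantum and classical evolutions are
\begin{align}
\partial_t\rho&=-\frac i\hbar[\hat H,\rho]-\frac{D}{2\hbar^2}\sum_{j=1}^{2d}[\hat z_j,[\hat z_j,\rho]],\label{eq:lindblad}\\
\partial_tf&=\{H,f\}+\frac D2\Delta f.\label{eq:fp}
\end{align}
Let $W_t$ be the Wigner function of $\rho_t$, so that $\Tr[\rho_t\hat a]=\int W_t\,a$. We take $f_0=W_0$.

Our example has two degrees of freedom, $(x,p)$ and $(s,p_s)$. Fix a smooth $\chi:\R\to[0,1]$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\theta(u)=u^2\chi(u)$ and
\begin{equation}\label{eq:Hstar}
H_*=3sp_s-xp+\tfrac12\chi(s)\bigl[\theta(x+p)-\theta(x-p)\bigr]+\sin x-x .
\end{equation}
This Hamiltonian is admissible, and it does not depend on $t$, $\hbar$ or $D$.

\begin{theorem}\label{thm:lower}
Let $H=H_*$ and let $\rho_0$ be the coherent state at the origin. There is $c>0$ with the following property. For every $\eta>0$, all $\hbar\le\hbar_0(\eta)$ and all $0\le D\le\hbar^\eta$, there is a time $1\le T\le\log\hbar^{-1}$ at which
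\begin{equation}\label{eq:lower}
\Tr[\rho_T\sin\hat p]-\int f_T\sin p\ \ge\ c\,\min\bigl(1,\hbar^2D^{-\frac32}\bigr).
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:upper}
Let $H$ be admissible. There are $C,D_0>0$, depending only on $d$ and the $C_\alpha$, such that the following hold for $\hbar^{\frac43}\le D\le D_0$ and every initial state with $W_0\in L^1$.
\begin{enumerate}
\item[(a)] For all $t\ge1$,
\[
\|W_t-f_t\|_{L^1}\le\Bigl(\exp\Bigl[C\eps\Bigl(1+\frac{t}{\log D^{-1}}\Bigr)\Bigr]-1\Bigr)\|W_0\|_{L^1}.
\]
\item[(b)] For every measurable $\Omega\subset\R^{2d}$ with $C\eps\log(2+|\Omega|D^{-d})\le1$,
\[
\sup_{t\ge1}\|W_t-f_t\|_{L^1(\Omega)}\le C\eps\log\bigl(2+|\Omega|D^{-d}\bigr)\,\|W_0\|_{L^1}.
\]
\end{enumerate}
\end{theorem}

\noindent For $\hbar^{\frac43}\le D\le\hbar^\eta$ and $1\le t\le K\log\hbar^{-1}$, part (a) gives the bound $C_{K,\eta}\,\eps$, which matches \eqref{eq:lower}. For smaller $D$, \eqref{eq:lower} matches the trivial bound $\|\hat a\|_{\rm op}+\|a\|_{L^\infty}$. Thus the worst-case discrepancy on the Ehrenfest time scale has order $\min(1,\eps)$. It vanishes as $\hbar\to0$ if and only if $D/\hbar^{\frac43}\to\infty$, which closes the window \eqref{eq:window} from both sides. By part (b), correspondence on bounded regions never breaks down once $D\gg\hbar^{\frac43}(\log\hbar^{-1})^{\frac23}$.

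We add three comments on scope.
\begin{enumerate}
\item The $L^1$ distance controls all observables with bounded symbol. The factor $\|W_0\|_{L^1}$ equals $1$ for any mixture of Gaussian states, however squeezed. Section~\ref{sec:cor} removes this factor when $D\ge\hbar$, and removes the restriction to $\Omega$ under a moment bound.
\item If time dependence tuned to $\hbar$ and $D$ is allowed, our proof gives \eqref{eq:lower} with one degree of freedom, as in the setting of \cite{HRR3}.
\item Ref.~\cite{HRR2} treats general Lindblad operators, and Ref.~\cite{Li} controls the trace norm. We treat only the frictionless equation \eqref{eq:lindblad}, and we measure distance on phase space.
\end{enumerate}

\section{Construction}\label{sec:construction}

This section is an informal guide, and the proofs do not rely on it. Consider a plane wave $e^{ik_t\cdot z}$ carried along a classical trajectory. Diffusion damps it by $\exp(-\frac D2\int|k_t|^2dt)$. The first quantum correction gives it an extra phase of size $\hbar^2\int|k_t|^3dt$. A wave that survives has $\int|k_t|^2dt\lesssim D^{-1}$, so its phase is $O(\eps)$ however long the time interval is. This picture is accurate for a time proportional to $\log D^{-1}$, which explains Theorem~\ref{thm:upper}(a).

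To attain the bound, $|k_t|$ should rise to a peak $\min(\hbar^{-\frac23},D^{-\frac12})$ and then fall to order one, where a smooth observable can detect the phase. We use the stretch, bend and reverse mechanism of \cite{HRR3}. That paper also notes that a clock variable can replace the driving. Our clock is triggered by its own fluctuations, so it needs no tuning. For $|x|+|p|\le1$,
\[
H_*=3sp_s+(2\chi(s)-1)\,xp+(\sin x-x),
\]
and for $D\lesssim\hbar$ the evolution has three stages.
\begin{enumerate}
\item The clock starts at an unstable point with spread $\hbar^{\frac12}$ and grows like $e^{3t}$. It remains in $[-1,1]$ for a time close to $\frac16\log\hbar^{-1}$. Meanwhile the term $+xp$ stretches the state to length $\hbar^{\frac13}$.
\item The potential $\sin x-x\approx-x^3/6$ is always on, but it matters only when the state is near this maximal length. It then imprints the quantum phase.
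\item Once the clock has left, the term $-xp$ magnifies the momentum distribution to unit scale.
\end{enumerate}
We compute the effect of diffusion exactly, which gives access to $D\gg\hbar^{\frac43}$.

Theorem~\ref{thm:upper}(b) needs a different idea. Over a unit time step, write the quantum propagator as $\cC+\cE$, where $\cC$ is the classical one. The error $\cE$ responds only to variations of the density on the scale $\sqrt D$, and $\cC$ dissipates those same variations. We show that $\cC+\lambda\cE$ is therefore a contraction on $L^r$ for all \emph{complex} $\lambda$ with $|\lambda|\lesssim(r-1)/\eps$. A product of any number of such steps is a bounded analytic function of $\lambda$, and the Schwarz lemma compares $\lambda=1$ with $\lambda=0$.

Section~\ref{sec:lower} proves Theorem~\ref{thm:lower}. It uses Theorem~\ref{thm:upper}(a), which is proved independently in Section~\ref{sec:step}. Section~\ref{sec:saturation} proves Theorem~\ref{thm:upper}(b). The supporting estimates are in the Appendix.

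\section{Solving the self-timed model}\label{sec:lower}

Let $\mu\in(0,1]$ be a small constant to be chosen, and set
\[
\sigma^2=\frac\hbar2+\frac D6,\qquad w=\max(\hbar^{\frac23},D^{\frac12}),\qquad \eps_*=\frac{\hbar^2}{w^3}=\min(1,\eps),\qquad e^T=\frac{\mu}{\sigma^{\frac13}w}.
\]
Note that $\sigma^{\frac43}\lesssim w\lesssim\sigma$. In this section implicit constants do not depend on $\hbar$, $D$ or $\mu$, and $\hbar$ is small depending on $\mu$ and $\eta$. In particular $1\le T\le\log\hbar^{-1}$.

\subsection{Conditioning on the clock}

The solution of \eqref{eq:lindblad} is an average of unitary evolutions, in which $\hat H$ acts together with a Brownian displacement $d\hat z=\sqrt D\,dB$. Write $H_*=3sp_s+G(s,x,p)$ and view the wavefunction as a function of $s$ with values in $L^2(\R_x)$. For fixed noise it is transported along the solutions of
\begin{equation}\label{eq:clock}
ds_t=3s_t\,dt+\sqrt D\,dB_t .
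\end{equation}
Along each solution its value evolves under $\hat G(s_t)$ and the noise in $(x,p)$. The noise in $p_s$ contributes an $s$-dependent scalar phase, which disappears on tracing out the clock.

The reduced state of $(x,p)$ is therefore an average of one-dimensional Lindblad evolutions with Hamiltonian $G(s_t,x,p)$. The average is over solutions of \eqref{eq:clock} with $s_0\sim\mathcal N(0,\hbar/2)$. The classical marginal has the same form. Hence the left side of \eqref{eq:lower} equals $\EE\,\Xi$, where $\Xi$ is the discrepancy in $\langle\sin p\rangle$ at time $T$ for a given clock path.

For every path, $G(s_t,x,p)$ is admissible with the same constants. If $\eps\le1$, then $T\lesssim\log D^{-1}$ and Theorem~\ref{thm:upper}(a) applies. Otherwise we use $|\Xi|\le2$. In both cases
\begin{equation}\label{eq:apriori}
|\Xi|\lesssim\eps_* .
\end{equation}

The solution of \eqref{eq:clock} is
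\[
s_t=e^{3t}Z-\sqrt D\int_t^\infty e^{3(t-u)}dB_u,\qquad Z=s_0+\sqrt D\int_0^\infty e^{-3u}dB_u\sim\mathcal N(0,\sigma^2).
\]
Put $\zeta=|Z|/\sigma$ and $t_*=\frac13\log|Z|^{-1}$. Let $\cA$ be the event that
\[
\sigma\le\zeta\le\sigma^{-\frac12}\qquad\text{and}\qquad\sup_{t\le T}|s_t-e^{3t}Z|\le\tfrac12 .
\]
The process $s_t-e^{3t}Z$ is $\sqrt D$ times a fixed stationary Ornstein-Uhlenbeck process, so this supremum has mean $O(\sqrt D\,T)$. Thus $\mathbb P(\cA)\to1$ as $\hbar\to0$, uniformly in $D\le\hbar^\eta$.

On $\cA$ we have $1\le t_*\le T-1$. The rate $g_t=2\chi(s_t)-1$ equals $1$ on $[0,t_*-1]$ and $-1$ on $[t_*+1,T]$. Consequently
\begin{equation}\label{eq:Gamma}
\Gamma_t:=\int_0^tg_u\,du=t_*-|t-t_*|+O(1),\qquad 0\le t\le T.
\end{equation}
The maximal length of the state and the peak wavenumber will be
\begin{equation}\label{eq:scales}
\ell:=\sigma e^{t_*}=\sigma^{\frac23}\zeta^{-\frac13}\le\sigma^{\frac13},\qquad \kappa:=e^{T-t_*}=\mu\,\zeta^{\frac13}/w .
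\end{equation}
Since $\ell$ is small, the cutoff in $\theta$ has almost no effect. Let $\Xi^0$ be the discrepancy obtained when $G$ is replaced by $G^0=g_t\,xp+\sin x-x$. Appendix~\ref{app:cutoff} shows that
\begin{equation}\label{eq:cutoff}
|\Xi-\Xi^0|\le C_\eta\hbar^3\qquad\text{on }\cA .
\end{equation}

\subsection{An exact formula}

Fix a clock path in $\cA$, and let $W_t(x,p)$ be the Wigner function evolving under $G^0$. Define
\[
k_t=e^{\Gamma_t-\Gamma_T}\asymp\kappa e^{-|t-t_*|},\qquad \omega_t(x)=\int e^{ik_tp}\,W_t(x,p)\,dp .
\]
A potential $V$ acts on $\omega_t$ as multiplication by $(i\hbar)^{-1}[V(x+\frac{\hbar k_t}2)-V(x-\frac{\hbar k_t}2)]$. Since $\dot k_t=g_tk_t$, we obtain
\[
\partial_t\omega=-\partial_x(g_tx\,\omega)+\frac D2\partial_x^2\omega-\frac D2k_t^2\,\omega+i\bigl[k_t(1-\cos x)+\beta_t\cos x\bigr]\omega,\qquad \beta_t=k_t-\frac2\hbar\sin\frac{\hbar k_t}2 .
\]
The classical density gives the same equation with $\beta_t$ replaced by $0$.

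Let $X_t$ solve $dX_t=g_tX_t\,dt+\sqrt D\,dB'_t$ with $X_0\sim\mathcal N(0,\hbar/2)$. Since $k_T=1$, the Feynman-Kac formula yields
\begin{equation}\label{eq:exact}
\Xi^0=\operatorname{Im}\EE_X\bigl[e^{-N+i\Psi}(e^{i\Theta}-1)\bigr],
\end{equation}
where
\[
N=\frac\hbar4k_0^2+\frac D2\int_0^Tk_t^2\,dt,\qquad \Psi=\int_0^Tk_t(1-\cos X_t)\,dt,\qquad \Theta=\int_0^T\beta_t\cos X_t\,dt .
\]

\subsection{The size of the quantum phase}

On $\cA$ we have $\hbar\kappa\le\hbar^{\frac13}\sigma^{-\frac16}\to0$, so $\beta_t\asymp\hbar^2k_t^3$. Therefore
\[
|\Theta|\le\Theta_0:=\int_0^T\beta_t\,dt\asymp\hbar^2\kappa^3=\mu^3\zeta\,\eps_* .
\]
By \eqref{eq:Gamma}, for all $t\le T$,
\[
\EE_XX_t^2=\frac\hbar2e^{2\Gamma_t}+D\int_0^te^{2(\Gamma_t-\Gamma_u)}du\lesssim\ell^2 .
\]
Using \eqref{eq:scales}, $\hbar\le2\sigma^2$ and $\sigma^{\frac43}\lesssim w$, we get
\begin{gather*}
\EE_X|\Psi|\lesssim\kappa\ell^2\lesssim\mu\zeta^{-\frac13},\qquad \EE_X|\Theta-\Theta_0|\lesssim\Theta_0\,\sigma^{\frac23},\\
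N\lesssim\kappa^2(\hbar e^{-2t_*}+D)\lesssim\mu^2(\zeta^{\frac43}+\zeta^{\frac23}).
\end{gather*}
The expression inside the expectation in \eqref{eq:exact} differs from $i\Theta_0$ by at most $\Theta_0(N+|\Psi|+\Theta_0)+|\Theta-\Theta_0|$. Hence, on $\cA$,
\[
\Xi^0\ge\mu^3\eps_*\,\zeta\,\bigl[c_1-C\mu(\zeta^{-\frac13}+\zeta^{\frac43})-C\sigma^{\frac23}\bigr]
\]
for some $c_1>0$.

We now average over the clock, recalling that $\zeta$ is the modulus of a standard Gaussian. We use \eqref{eq:cutoff} and $\eps_*\ge\hbar^2$ on $\cA$, and \eqref{eq:apriori} on its complement. This gives
\[
\EE\,\Xi\ge\mu^3\eps_*\bigl(c_1\sqrt{2/\pi}-C\mu\bigr)-o(\eps_*)\qquad\text{as }\hbar\to0 .
\]
Fixing $\mu$ small proves Theorem~\ref{thm:lower}. The deterministic path $s_t=\sigma e^{3t}$, for which $\zeta=1$, gives the variant with one degree of freedom. \qed

\section{The error over one time step}\label{sec:step}

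From now on we use the coordinate $y=z/\sqrt D$ and normalize densities with respect to $dy$, which preserves their $L^1$ norms. Constants depend only on $d$, the $C_\alpha$ and any displayed indices. Repeated coordinate indices are summed, and $\langle y\rangle=(1+|y|^2)^{\frac12}$.

Consider a time interval of length $\tau$. Let $\cQ$ be the propagator of the Wigner function over this interval, $\cC$ the propagator of \eqref{eq:fp}, and $\cE=\cQ-\cC$. Let $\phi$ be the Hamiltonian flow over the interval, in the coordinate $y$. We use the same letter for an operator and its kernel.

\begin{proposition}\label{prop:step}
There are $c,c_0,D_0>0$ such that the following hold for $\hbar^{\frac43}\le D\le D_0$.
\begin{enumerate}
\item[(i)] Let $1\le\tau\le2$. The kernel $\cC(y',y)$ is nonnegative and has integral $1$ in each variable. It satisfies $\cC(y',y)\ge c$ for $|y'-\phi(y)|\le1$.
\item[(ii)] Let $1\le\tau\le2$. Then $\cE=\eps\,\partial_j\cF^{jl}\partial_l$ for some operators $\cF^{jl}$, and each $K\in\{\cC,\cF^{jl}\}$ satisfies
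\[
|\partial_{y'}^\alpha\partial_y^\beta K(y',y)|\le C_{\alpha\beta N}\langle y'-\phi(y)\rangle^{-N}\qquad\text{for all }\alpha,\beta,N .
\]
\item[(iii)] If $1\le\tau\le c_0\log D^{-1}$, then $\|\cE\|_{L^1\to L^1}\le C\eps$.
\end{enumerate}
\end{proposition}

The proof occupies Appendices~\ref{app:setup}--\ref{app:step}. Estimates for the classical kernel at the scale $\sqrt D$ appear in \cite{Li,Smith}. The additional facts here concern the quantum error: it has a derivative on each side, and its norm in (iii) carries no factor of $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Decrease $D_0$ so that $L:=c_0\log D^{-1}\ge2$. Divide $[0,t]$ into $m=\lceil t/L\rceil$ equal intervals, whose length then lies in $[1,L]$. Each classical step $\cC_j$ is an $L^1$ contraction. Expanding the product and using (iii) gives
\[
\Bigl\|\prod_j(\cC_j+\cE_j)-\prod_j\cC_j\Bigr\|_{L^1\to L^1}\le(1+C\eps)^m-1\le e^{C\eps(1+t/L)}-1.\qedhere
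\]
\end{proof}

\section{Saturation of the error}\label{sec:saturation}

Fix $q\ge2$ and let $r=q/(q-1)$. All constants in this section are independent of $q$. For $f,g\in\mathbb C$ define
\[
Y(f,g)=\frac{|f|^r}r+\frac{|g|^q}q-\operatorname{Re}(f\bar g),\qquad U=f|f|^{\frac r2-1},\qquad V=g|g|^{\frac q2-1}.
\]
Thus $Y\ge0$ is the deficit in Young's inequality. The substitution $f\mapsto U$, and the principle that $L^r$ contractivity survives small complex perturbations, come from the theory of second-order elliptic operators \cite{CM,CD}. Our perturbation is nonlocal and of third order, so we work with finite time steps in place of generators.

\subsection{Two pointwise inequalities}

For positive $f$ and $g$, the first inequality below is a known refinement of Young's inequality \cite{Aldaz}.

\begin{lemma}\label{lem:pointwise}
For all complex $f,g,f_1,f_2,g_1,g_2$,
\begin{align}
|U-V|^2&\le2q\,Y(f,g),\label{eq:young}\\
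|f_1-f_2|\,|g_1-g_2|&\le192\sum_{j,l=1}^2|U_j-V_l|^2.\label{eq:four}
\end{align}
\end{lemma}

\begin{proof}
Let $\gamma=1-2/q\in[0,1)$, so that $f=U|U|^\gamma$ and $g=V|V|^{-\gamma}$. Write $a=|U|$ and $b=|V|$, and let $\varphi$ be the angle between $U$ and $V$. The weighted arithmetic-geometric mean inequality gives
\[
\frac{a^2}r+\frac{b^2}q-\frac{(a-b)^2}q=\gamma a^2+(1-\gamma)ab\ge a^{1+\gamma}b^{1-\gamma}=|f||g| .
\]
Hence $Y\ge q^{-1}(a-b)^2+\min(a,b)^2(1-\cos\varphi)$. On the other hand, $|U-V|^2\le2(a-b)^2+4\min(a,b)^2(1-\cos\varphi)$. This proves \eqref{eq:young}.

For \eqref{eq:four}, let $M_U=\max_j|U_j|$ and $M_V=\max_l|V_l|$. We may assume both are positive. We claim that
\[
|f_1-f_2|\le4|U_1-U_2|M_U^{\gamma},\qquad |g_1-g_2|\le4|V_1-V_2|M_V^{-\gamma}.
\]
If $|U_1-U_2|\ge M_U/2$, the first bound follows from the triangle inequality. Otherwise the segment from $U_1$ to $U_2$ lies in $\{M_U/2\le|U|\le M_U\}$, and it follows from the mean value inequality. The second bound is proved in the same way.

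Let $\varrho$ be the diameter of $\{U_1,U_2,V_1,V_2\}$. Then $(M_U/M_V)^\gamma\le1+\varrho/M_V$ and $|V_1-V_2|\le\min(\varrho,2M_V)$. The left side of \eqref{eq:four} is therefore at most $48\varrho^2$. Finally, $\varrho\le2\max_{j,l}|U_j-V_l|$.
\end{proof}

\subsection{Contraction for complex coupling}

\begin{lemma}\label{lem:contraction}
There is $C_1$ such that, for any step of length $1\le\tau\le2$,
\[
\|\cC+\lambda\cE\|_{L^r\to L^r}\le1\qquad\text{for all }\lambda\in\mathbb C\text{ with }|\lambda|\le(C_1q\eps)^{-1}.
\]
\end{lemma}

\begin{proof}
Take $f\in L^r$ and $g\in L^q$, and write $\langle g,f\rangle=\int\bar gf$. By Proposition~\ref{prop:step}(i),
\[
\mathcal D:=\iint\cC(y',y)\,Y\bigl(f(y),g(y')\bigr)\,dy\,dy'=\frac{\|f\|_r^r}r+\frac{\|g\|_q^q}q-\operatorname{Re}\langle g,\cC f\rangle .
\]
It suffices to show
\begin{equation}\label{eq:bilinear}
|\langle g,\cE f\rangle|\le C_1q\eps\,\mathcal D,
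\end{equation}
because then $\operatorname{Re}\langle g,(\cC+\lambda\cE)f\rangle\le1$ whenever $\|f\|_r=\|g\|_q=1$.

Form $U\in L^2$ pointwise from $f\circ\phi^{-1}$ and $V\in L^2$ from $g$. Set $I(h)=\int|U(y)-V(y+h)|^2dy$. Since $\phi$ preserves volume, \eqref{eq:young} and the lower bound on $\cC$ give
\begin{equation}\label{eq:short}
\int_{|h|\le1}I(h)\,dh\le Cq\,\mathcal D .
\end{equation}

Short shifts control long ones:
\begin{equation}\label{eq:long}
I(h)\le C\langle h\rangle^2\int_{|h'|\le1}I(h')\,dh' .
\end{equation}
To see this, fix a frequency $k$. The variance of $e^{ik\cdot h'}$ over the unit ball is at least $c\min(1,|k|^2)$. So the average of $|\hat U(k)-e^{ik\cdot h'}\hat V(k)|^2$ over that ball is at least $c\min(1,|k|^2)|\hat V(k)|^2$. Moreover,
\[
|\hat U-e^{ik\cdot h}\hat V|\le|\hat U-e^{ik\cdot h'}\hat V|+C\langle h\rangle\min(1,|k|)\,|\hat V| .
\]
Squaring, averaging over $h'$ and applying Plancherel's theorem gives \eqref{eq:long}.

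Next we localize $\cE$. Let $\psi$ be smooth, with integral $1$ and support in the unit ball. By Proposition~\ref{prop:step}(ii), $\cE=\iint\cE_{\xi'\xi}\,d\xi\,d\xi'$, where
\[
\cE_{\xi'\xi}(y',y)=-\eps\,\partial_{y'_j}\partial_{y_l}\bigl[\psi(y'-\xi')\,\cF^{jl}(y',y)\,\psi(\phi(y)-\xi)\bigr].
\]
This kernel is supported in $\mathbb B_{\xi'}\times\phi^{-1}(\mathbb B_\xi)$, where $\mathbb B_\xi$ is the unit ball about $\xi$. It is bounded by $C_N\eps\langle\xi'-\xi\rangle^{-N}$, because $\nabla\phi$ is bounded. It also has integral zero in each variable.

In $\langle g,\cE_{\xi'\xi}f\rangle$ we may therefore replace $f(y)$ by $f(y)-f(\tilde y)$ and $g(y')$ by $g(y')-g(\tilde y')$. Average over $\tilde y\in\phi^{-1}(\mathbb B_\xi)$ and $\tilde y'\in\mathbb B_{\xi'}$, and apply \eqref{eq:four}. The result is
\[
|\langle g,\cE_{\xi'\xi}f\rangle|\le C_N\eps\langle\xi'-\xi\rangle^{-N}\int_{\mathbb B_{\xi'}}\int_{\mathbb B_\xi}|U(y)-V(y')|^2\,dy\,dy' .
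\]
Integrating over $\xi$ and $\xi'$ gives $|\langle g,\cE f\rangle|\le C_N\eps\int\langle h\rangle^{-N}I(h)\,dh$. With $N=2d+3$, \eqref{eq:long} and \eqref{eq:short} imply \eqref{eq:bilinear}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
Take $q=2+\log(1+|\Omega|D^{-d})$. If the constant in the theorem is large enough, its hypothesis ensures $\Lambda:=(C_1q\eps)^{-1}\ge1$. Divide $[0,t]$ into $m$ steps with lengths in $[1,2]$, and set
\[
\Pi(\lambda)=(\cC_m+\lambda\cE_m)\cdots(\cC_2+\lambda\cE_2),
\]
with $\Pi=1$ if $m=1$. This is a polynomial in $\lambda$. By Lemma~\ref{lem:contraction}, its $L^r$ operator norm is at most $1$ for $|\lambda|\le\Lambda$. The Schwarz lemma, applied to the matrix elements of $\Pi(\lambda)-\Pi(0)$, gives
\[
\|\Pi(1)-\Pi(0)\|_{L^r\to L^r}\le2/\Lambda=2C_1q\eps ,
\]
whatever the value of $m$.

By Proposition~\ref{prop:step}(ii), the first-step operators $\cQ_1$ and $\eps^{-1}\cE_1$ are bounded from $L^1$ to $L^r$, uniformly in $r\in[1,2]$. Since
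\[
W_t-f_t=\bigl(\Pi(1)-\Pi(0)\bigr)\cQ_1W_0+\Pi(0)\,\cE_1W_0,
\]
we conclude that $\|W_t-f_t\|_{L^r(dy)}\le Cq\eps\|W_0\|_{L^1}$. In the coordinate $y$ the set $\Omega$ has volume $|\Omega|D^{-d}$, and $(|\Omega|D^{-d})^{1/q}\le e$. H\"older's inequality finishes the proof.
\end{proof}

\subsection{Two consequences}\label{sec:cor}

We return to the coordinate $z$.

\begin{corollary}\label{cor:global}
In the setting of Theorem~\ref{thm:upper}, let $W_0\ge0$. Suppose that at some time $t\ge1$ all the moments $\Tr[\rho_t\hat z_j^{2d+2}]$ and $\int f_tz_j^{2d+2}$ are at most $R^{2d+2}$, where $R\ge2$. Then $\|W_t-f_t\|_{L^1(\R^{2d})}\le C\eps\log(R/\hbar)$, provided the right side is at most $1$.
\end{corollary}

\begin{proof}
Multiplying $W_t$ by $z_j$ corresponds to $\rho\mapsto\frac12(\hat z_j\rho+\rho\hat z_j)$. For $m+n=d+1$,
\[
\|\hat z_j^m\rho_t\hat z_j^n\|_{\rm HS}\le\|\hat z_j^m\rho_t^{1/2}\|_{\rm HS}\|\rho_t^{1/2}\hat z_j^n\|_{\rm HS}\le R^{d+1}.
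\]
Thus $\||z|^{d+1}W_t\|_{L^2}\le C\hbar^{-d/2}R^{d+1}$. Let $\Omega$ be the ball of radius $\hbar^{-d/2-2}R^{d+1}$ about the origin. By the Cauchy-Schwarz inequality for $W_t$ and Markov's inequality for $f_t$, both have $L^1$ norm at most $C\hbar^2\le C\eps$ outside $\Omega$. Inside $\Omega$, apply Theorem~\ref{thm:upper}(b).
\end{proof}

If these moments grow at most polynomially in $t$, correspondence on all of phase space therefore lasts as long as $\log(t/\hbar)\ll\eps^{-1}$. By comparison, \eqref{eq:old-upper} requires $t\ll\eps^{-1}$.

\begin{corollary}\label{cor:arbitrary}
If $\hbar\le D\le D_0$, both parts of Theorem~\ref{thm:upper} hold for $t\ge2$ and every density operator $\rho_0$, with $\|W_0\|_{L^1}$ replaced by a constant. Starting $f$ from the Husimi density of $\rho_0$, which is nonnegative, changes $f_t$ by at most $C\hbar/D$ in $L^1$.
\end{corollary}

\begin{proof}
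Let $a$ have compact support and $|a|\le1$. For the step $[0,1]$, let $b$ be $\cC^*a$ or $\eps^{-1}\cE^*a$. Proposition~\ref{prop:step}(ii) gives $|\partial_z^\alpha b|\le C'_\alpha D^{-|\alpha|/2}$. Since $D\ge\hbar$, the Calder\'on-Vaillancourt bound \eqref{eq:CV} gives $|\int W_0\,b|\le\|\hat b\|_{\rm op}\le C$. Hence $\|f_1\|_{L^1}\le C$ and $\|W_1-f_1\|_{L^1}\le C\eps$. Now apply the theorem from time $1$, using that the classical evolution contracts $L^1$. The Husimi density is $e^{\hbar\Delta/4}W_0$, and $(e^{\hbar\Delta/4}-1)\cC^*a$ obeys the same derivative bounds with an extra factor $\hbar/D$.
\end{proof}

This confirms a speculation in the Discussion of \cite{HRR3} about arbitrary initial states when $D\gg\hbar$, although our waiting time is of order one where $o(1)$ was suggested.

\section{Discussion}

For the worst admissible Hamiltonian, a coherent initial state and small $D$, the results give three regimes.
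\begin{itemize}
\item \textbf{Breakdown} ($D\lesssim\hbar^{\frac43}$): A fixed autonomous system shows an $\hbar$-independent discrepancy in a smooth observable by time $\teh$. This includes $D=M\hbar^{\frac43}$ for every fixed $M$, however large.
\item \textbf{Correspondence beyond the Ehrenfest time} ($D\gg\hbar^{\frac43}$): The discrepancy at time $\teh$ tends to zero, at the exact rate $\eps$ when $D\le\hbar^\eta$. It remains small for $t\ll\eps^{-1}\log D^{-1}$.
\item \textbf{Permanent correspondence} ($D\gg\hbar^{\frac43}(\log\hbar^{-1})^{\frac23}$): The discrepancy is small for all $t\ge1$ on every region whose volume is polynomial in $\hbar^{-1}$.
\end{itemize}
We do not know whether the logarithm in Theorem~\ref{thm:upper}(b) can be removed. By part (a), an example showing that it cannot would have to run for a time much longer than $\log D^{-1}$.

The proof of saturation uses that both evolutions preserve the uniform density. Friction destroys this property, and the findings of \cite{Seibold} suggest that Theorem~\ref{thm:upper}(b) does not extend to general dissipative systems.

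Our example starts at an unstable equilibrium, and its clock coordinate runs off to large values. It does not decide whether breakdown is typical in confined chaotic systems. The conjecture of \cite{HRR3} that Anosov flows have a different threshold is also not addressed here.

\appendix
\section*{Appendix}

Appendix~\ref{app:setup} describes the generators, and Appendix~\ref{app:propagation} gives energy estimates for them. Appendix~\ref{app:step} proves Proposition~\ref{prop:step}. These three sections assume $\hbar^{\frac43}\le D\le1$. Appendix~\ref{app:cutoff} proves \eqref{eq:cutoff}.

\section{Set up}\label{app:setup}

\subsection{The Moyal bracket}

Let $J$ be the symplectic matrix, so that $\{a,b\}=J^{jl}\partial_ja\,\partial_lb$. For a Schwartz function $u$ with Fourier transform $\hat u(k)=\int e^{-ik\cdot z}u\,dz$, the Moyal product is
\[
b\star_hu\,(z)=(2\pi)^{-2d}\int e^{ik\cdot z}\,b\bigl(z-\tfrac h2Jk\bigr)\,\hat u(k)\,dk .
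\]
Differentiation and integration by parts give
\begin{equation}\label{eq:star}
\begin{aligned}
\partial_j(b\star_hu)&=\partial_jb\star_hu+b\star_h\partial_ju,\\
b\star_h(z_ju)&=z_j(b\star_hu)+\tfrac{ih}2J^{lj}\,\partial_lb\star_hu,\\
\partial_h(b\star_hu)&=\tfrac i2J^{jl}\,\partial_jb\star_h\partial_lu .
\end{aligned}
\end{equation}
The Calder\'on-Vaillancourt theorem \cite[Theorem 4.23]{Zworski} states that
\begin{equation}\label{eq:CV}
\|\Op_h(b)\|_{\rm op}\le C\sum_{|\alpha|\le M}h^{|\alpha|/2}\|\partial^\alpha b\|_{L^\infty},
\end{equation}
where $\Op_h$ is Weyl quantization and $C,M$ depend only on $d$. The $L^2$ norm of a symbol is proportional to the Hilbert-Schmidt norm of its quantization. The map $u\mapsto b\star_hu$ corresponds to left or right multiplication by $\Op_{|h|}(b)$, according to the sign of $h$. So if $b$ and its derivatives are bounded, this map is bounded on $L^2$ uniformly in $|h|\le1$. Its adjoint is $u\mapsto\bar b\star_hu$.

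The Wigner function solves $\partial_tW=\mathcal M_HW+\frac D2\Delta W$, where $\mathcal M_Hu=(i\hbar)^{-1}(H\star_\hbar u-H\star_{-\hbar}u)$ is skew-symmetric on $L^2$. Taylor's formula in $h$ gives two exact expressions:
\begin{align}
\mathcal M_Hu&=\frac12\int_{-1}^1J^{jl}\,\partial_jH\star_{\nu\hbar}\partial_lu\,d\nu\label{eq:M1}\\
&=\{H,u\}-\frac{\hbar^2}{16}\int_{-1}^1(1-|\nu|)^2J^{j'j}J^{l'l}J^{n'n}\,\partial_{j'l'n'}H\star_{\nu\hbar}\partial_{jln}u\,d\nu .\label{eq:M3}
\end{align}

\subsection{The rescaled generators}

Call an operator a \emph{coefficient} if it is a finite sum of maps
\[
u\mapsto\int_{-1}^1b\star_{\nu\hbar}u\;\mathfrak m(d\nu),
\]
where the total variation of the measure $\mathfrak m$, the function $b$ and each $z$-derivative of $b$ are bounded uniformly in all parameters. Multiplication by such a $b$ is an example. We write $S$ for any coefficient.

From here on, derivatives of $u$ and Sobolev spaces $H^k$ refer to $y=z/\sqrt D$. By \eqref{eq:star}, $[\partial_j,S]$ is $\sqrt D$ times a coefficient, and $[y_j,S]$ is $\hbar/\sqrt D$ times a coefficient. Both prefactors are at most $D^{\frac14}\le1$. Coefficients are thus closed under these commutators and under adjoints. It follows that they are uniformly bounded on $H^k$ for each integer $k$.

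By \eqref{eq:M3}, the classical and quantum generators are
\[
\cL_C=-v\cdot\nabla+\tfrac12\Delta,\qquad \cL_Q=\cL_C+\eps\cR,\qquad \cR=T^{jln}\partial_j\partial_l\partial_n .
\]
Here $v(t,y)=D^{-\frac12}J(\nabla H)(t,\sqrt Dy)$, and the $T^{jln}$ are coefficients. For either generator $\cL$ there are coefficients $S_{jl}$ with
\begin{equation}\label{eq:comm}
[\partial_j,\cL]=S_{jl}\,\partial_l=\partial_l\,S_{jl},\qquad\text{and moreover}\qquad \cR=\partial_j\,T^{jln}\partial_l\partial_n .
\end{equation}
In the quantum case the first equality follows from $[\partial_{z_j},\mathcal M_H]=\mathcal M_{\partial_jH}$ and \eqref{eq:M1}. The classical case is the same with $\hbar=0$. The other equalities hold because moving the derivative to the left produces $J^{jl}\partial_j\partial_l$ applied to a derivative of $H$, which vanishes.

\subsection{Moving frame and frozen generators}

To study a kernel $K(\cdot,y_0)$, translate phase space along the trajectory $z_t$ that starts at $\sqrt Dy_0$. This replaces $H$ by $H(t,z+z_t)-z\cdot\nabla H(t,z_t)$, which has the same bounds $C_\alpha$. The coefficients $S_{jl}$ and $T^{jln}$ are simply translated. We may therefore assume that
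\[
y_0=0,\qquad\nabla H(t,0)=0,
\]
and that the time interval is $[0,\tau]$. Each component of $v$ is then a sum of terms $Sy_j$.

Define the frozen operators $\cL_C^0$, $\cR^0$ and $\cL_Q^0=\cL_C^0+\eps\cR^0$ as follows. Replace $v$ by $A_ty$, where $A_t=J\nabla^2H(t,0)$. In $T^{jln}$, replace the third derivatives of $H$ by their values at the origin, which gives bounded real numbers $T_0^{jln}(t)$. The frozen generators also satisfy \eqref{eq:comm}.

Taylor's formula shows that $v-A_ty$ is $\sqrt D$ times a sum of terms $Sy_jy_l$. Also, by \eqref{eq:star},
\[
b\star_hu-b(0)u=(b-b(0))u+\frac i2\int_0^hJ^{jl}\,\partial_{z_j}b\star_{h'}\partial_{z_l}u\,dh' .
\]
Hence $T^{jln}-T_0^{jln}$ is a sum of terms $\sqrt D\,Sy_m$ and $\hbar D^{-\frac12}S\partial_m$. We conclude that each of
\begin{equation}\label{eq:frozen}
D^{-\frac14}(\cL_C-\cL_C^0),\qquad D^{-\frac14}(\cR-\cR^0),\qquad D^{-\frac14}(\cL_Q-\cL_Q^0)
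\end{equation}
is a finite sum of terms $Sy^\alpha\partial^\beta$.

For fixed $\hbar$ and $D$, all four evolutions and their adjoints preserve the Schwartz class. For the frozen ones this follows from the Fourier solution in Appendix~\ref{app:step}. The other two are Brownian averages of Hamiltonian flows or Schr\"odinger evolutions with admissible Hamiltonians. These are bounded, locally in time, on each space defined by $y^\alpha\partial^\beta u\in L^2$ for $|\alpha|+|\beta|\le m$; see \cite{MR} for the Schr\"odinger case. By the Dyson series, adding coefficients to $\cL_C$ or $\cL_Q$ preserves this property. We may thus compute with Schwartz functions and extend to distributions by duality.

\section{Propagation estimates}\label{app:propagation}

For integers $k$ and $m\ge0$, let $\|u\|_{k,m}=\sum_{|\alpha|\le m}\|y^\alpha u\|_{H^{k-3|\alpha|}}$.

\begin{lemma}\label{lem:energy}
Let $\mathcal G$ be one of $\cL_C,\cL_Q,\cL_C^0,\cL_Q^0$. In the first two cases we also allow it to act on vector-valued functions, with a matrix of coefficients added. Its propagator $\cU_{t,t'}$ satisfies
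\begin{align}
\|\cU_{t,t'}u\|_{k,m}&\le Ce^{C(t-t')}\|u\|_{k,m}&&\text{for }t\ge t',\label{eq:weighted}\\
\|\cU_{t,t'}u\|_{H^{k'}}&\le Ce^{C(t-t')}\|u\|_{H^k}&&\text{for }t\ge t'+\tfrac12,\label{eq:smoothing}
\end{align}
for all integers $k,k'$ and $m\ge0$. The constants may depend on $k,k',m$.
\end{lemma}

\begin{proof}
The operator $\mathcal G-\frac12\Delta$ is skew-symmetric up to coefficients. By \eqref{eq:comm}, $[\partial^\beta,\mathcal G]$ is a sum of terms $S\partial^{\beta'}$ with $|\beta'|\le|\beta|$. So for $k\ge0$, a solution obeys
\[
\frac d{dt}\|u\|_{H^k}^2\le C_k\|u\|_{H^k}^2-\|\nabla u\|_{H^k}^2 .
\]
This gives \eqref{eq:weighted} for $m=0$, and it bounds the time integral of $\|u\|^2_{H^{k+1}}$. Combining the latter with the $H^{k+1}$ estimate, we find
\[
\|\cU_{t,t'}\|_{H^k\to H^{k+1}}\le C(t-t')^{-\frac12}e^{C(t-t')}.
\]
The adjoint $\mathcal G^*$ has the same two structural properties, so duality extends both bounds to $k<0$. Subdividing the time interval gives \eqref{eq:smoothing}.

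For the weights, $[y^\alpha,-v\cdot\nabla]=v\cdot\nabla y^\alpha$ is a sum of terms $Sy^{\alpha'}$ with $|\alpha'|=|\alpha|$. The rest of $[y^\alpha,\mathcal G]$ is a sum of terms $S\partial^\beta y^{\alpha'}$ with $|\alpha'|<|\alpha|$ and $|\beta|\le3$. Hence
\[
\|[y^\alpha,\mathcal G]u\|_{H^{k-3|\alpha|}}\le C\|u\|_{k,m}\qquad\text{for }|\alpha|\le m.
\]
Apply Duhamel's formula to $y^\alpha u$, use the case $m=0$, and sum over $\alpha$. Gr\"onwall's inequality then gives \eqref{eq:weighted}.
\end{proof}

Consider a family of distributions $u$ indexed by our parameters, including times in $[0,\tau]$. Call it \emph{localized} if for each $m$ there are $k$ and $C$ with $\|u\|_{-k,m}\le Ce^{C\tau}$. Call it \emph{regular} if for each $k$ there is $C$ with $\|u\|_{H^k}\le Ce^{C\tau}$. Every derivative of the Dirac mass $\delta_0$ is localized. We will use three rules.
\begin{enumerate}
\item[(R1)] Propagators, coefficients, derivatives and time integrals preserve each of the two properties. Multiplication by $y_j$ preserves localization.
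\item[(R2)] A propagator over a time at least $\frac12$ makes a localized family regular.
\item[(R3)] If $u$ is regular and $\vartheta^{-1}u$ is localized, for a parameter $\vartheta>0$, then each Schwartz seminorm of $u$ is at most $C\vartheta^{\frac12}e^{C\tau}$.
\end{enumerate}
The first two follow from Lemma~\ref{lem:energy} and the commutation properties of coefficients. The third follows from Sobolev embedding and
\[
\|y^\alpha\partial^\beta u\|_{L^2}^2\le C\|y^{2\alpha}\partial^\beta u\|_{H^{-k}}\|\partial^\beta u\|_{H^k}.
\]

\section{Bounding the one-step error}\label{app:step}

We prove Proposition~\ref{prop:step}, starting from Duhamel's formula
\begin{equation}\label{eq:duhamel}
\cE=\eps\int_0^\tau\cQ_{\tau,t}\,\cR_t\,\cC_{t,0}\,dt .
\end{equation}
Since $\tau\ge1$, one of the two propagators in the integrand always runs for a time at least $\frac12$.

\subsection{Divergence form}

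Let $\tilde\cC$ be the propagator on vector fields with generator $u_j\mapsto\cL_Cu_j+S_{jl}u_l$. Let $\tilde\cQ$ be the one with generator $u_l\mapsto\cL_Qu_l-S_{jl}u_j$. In each case $S_{jl}$ is taken from \eqref{eq:comm} for the corresponding generator. Then \eqref{eq:comm} implies
\[
\nabla\,\cC_{t,0}=\tilde\cC_{t,0}\nabla,\qquad \cQ_{\tau,t}\dv=\dv\tilde\cQ_{\tau,t},\qquad \cR=\dv M\,\nabla,
\]
where $M^{jn}=T^{jln}\partial_l$. Therefore $\cE=\eps\dv\cF\,\nabla$ with
\[
\cF=\int_0^\tau\tilde\cQ_{\tau,t}\,M_t\,\tilde\cC_{t,0}\,dt .
\]
This definition commutes with the passage to a moving frame. In that frame, (R1) and (R2) show that $\cF^{jl}\partial^\beta\delta_0$ and $\cC\partial^\beta\delta_0$ are localized and regular. By (R3), their Schwartz seminorms are bounded for $\tau\le2$, uniformly in the base point $y_0$. The origin of the frame at time $\tau$ is $\phi(y_0)$, so this proves (ii).

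\subsection{The frozen evolution}

Let $k_t$ solve $\dot k_t=-A_t^{\mathsf T}k_t$ with $k_\tau=k$. Solving the frozen equations along these characteristics gives
\[
\widehat{\cC^0\delta_0}(k)=e^{-\Sigma(k)/2},\qquad \widehat{\cQ^0\delta_0}(k)=e^{-\Sigma(k)/2-i\eps\Phi(k)},
\]
where
\[
\Sigma(k)=\int_0^\tau|k_t|^2dt,\qquad \Phi(k)=\int_0^\tau T_0^{jln}(t)\,(k_t)_j(k_t)_l(k_t)_n\,dt .
\]
Since $A_t$ is bounded, $|k_t|$ changes by a bounded factor over a unit time. Hence $\sup_t|k_t|^2\le C\Sigma(k)$, and
\[
|\Phi(k)|\le C\,\Sigma(k)^{\frac32}\qquad\text{uniformly in }\tau\ge1.
\]

Make a linear change of variables so that $\Sigma(k)=|k|^2$. This does not alter the $L^1$ norm of the inverse Fourier transform. Now $\Phi$ is a real cubic form with bounded coefficients. So $\eps^{-1}e^{-|k|^2/2}(e^{-i\eps\Phi(k)}-1)$ lies in a bounded subset of the Schwartz space. With $\cE^0=\cQ^0-\cC^0$, we conclude that
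\begin{equation}\label{eq:frozen-bound}
\|\cE^0\delta_0\|_{L^1}\le C\eps\qquad\text{uniformly in }\tau\ge1.
\end{equation}

\subsection{Comparison with the true evolution}

Let $\cU$ be a classical or quantum propagator and $\cU^0$ its frozen version. Duhamel's formula reads $\cU-\cU^0=\int\cU(\cL-\cL^0)\,\cU^0\,dt$. By \eqref{eq:frozen} and (R1), the operator $D^{-\frac14}(\cU-\cU^0)$ preserves localization.

In particular $D^{-\frac14}(\cC-\cC^0)\delta_0$ is localized, while $(\cC-\cC^0)\delta_0$ is regular by (R2). For $1\le\tau\le2$, rule (R3) gives $\|(\cC-\cC^0)\delta_0\|_{L^\infty}\le CD^{\frac18}$. For these $\tau$, the function $\cC^0\delta_0$ is a centered Gaussian density with covariance bounded above and below. This proves the lower bound in (i) once $D_0$ is small. The rest of (i) holds because $\cC$ is the transition kernel of a diffusion whose drift is Lipschitz and divergence free.

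Finally, in \eqref{eq:duhamel} replace the three factors by their frozen versions one at a time. Each replacement changes $\eps^{-1}\cE\delta_0$ by $D^{\frac14}$ times a localized family. Both $\eps^{-1}\cE\delta_0$ and $\eps^{-1}\cE^0\delta_0$ are regular, by (R1) and (R2). Rule (R3) gives
\[
\|(\cE-\cE^0)\delta_0\|_{L^1}\le C\eps\,D^{\frac18}e^{C_2\tau}
\]
for some $C_2>0$. Take $c_0=1/(8C_2)$. Together with \eqref{eq:frozen-bound}, this shows that $\sup_{y_0}\|\cE(\cdot,y_0)\|_{L^1}\le C\eps$ for $1\le\tau\le c_0\log D^{-1}$, which is (iii). \qed

\section{Bounding the cutoff error}\label{app:cutoff}

We use the notation of Section~\ref{sec:lower} and fix a clock path in $\cA$. The two Hamiltonians differ by
\[
G^0-G=\tfrac12\chi(s_t)\bigl[\tilde\theta(x+p)-\tilde\theta(x-p)\bigr],\qquad\tilde\theta(u)=u^2(1-\chi(u)).
\]
This vanishes when $|x|+|p|\le1$, and also when $t_1\le t\le T$, where $t_1=t_*+1$. For $t\le t_1$ we have $\Gamma_t=t+O(1)$.

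\subsection{Classical case}

The noisy trajectories of $G^0$ are
\begin{equation}\label{eq:paths}
\begin{aligned}
X_t&=e^{\Gamma_t}\Bigl(X_0+\sqrt D\int_0^te^{-\Gamma_u}dB'_u\Bigr),\\
P_t&=e^{-\Gamma_t}\Bigl(P_0+\sqrt D\int_0^te^{\Gamma_u}dB''_u\Bigr)+\int_0^te^{\Gamma_u-\Gamma_t}(1-\cos X_u)\,du .
\end{aligned}
\end{equation}
Doob's inequality and $1-\cos X\le|X|$ give, for every $m\ge2$,
\begin{equation}\label{eq:moments}
\EE\sup_{t\le t_1}(|X_t|+|P_t|)^m\le C_m\ell^m .
\end{equation}
This holds for our Gaussian initial data and also for $X_0=P_0=0$. When driven by the same noise, the trajectories of $G$ and $G^0$ therefore coincide on $[0,T]$ outside an event of probability at most $C_m\ell^m$.

\subsection{Quantum case}

For fixed noise, the Heisenberg operators $\hat x_t,\hat p_t$ of $G^0$ are given by \eqref{eq:paths} with $(X_0,P_0)=(\hat x,\hat p)$. Represent $\hat x=\sqrt\hbar\,\xi$ and $\hat p=-i\sqrt\hbar\,\partial_\xi$, so that the coherent state $\psi_0$ is a fixed Gaussian in $\xi$. Then
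\[
\hat x_t\pm\hat p_t=\mp i\sqrt\hbar\,e^{-\Gamma_t}\partial_\xi+F_\pm(\xi),
\]
where $F_\pm(\xi)$ is $X_t\pm P_t$ evaluated at $(X_0,P_0)=(\sqrt\hbar\,\xi,0)$. For $t\le t_1$ we have $\sqrt\hbar\,e^{-\Gamma_t}\le C\ell$, and $|F_\pm^{(j)}|\le C_j\ell$ for all $j\ge1$. The moments of $F_\pm(0)$ are controlled by \eqref{eq:moments}. Expanding the $m$th power gives
\[
\EE\,\|(\hat x_t\pm\hat p_t)^m\psi_0\|\le C_m\ell^m .
\]

The Weyl quantization of $\tilde\theta(x\pm p)$ is $\tilde\theta(\hat x\pm\hat p)$, and $|\tilde\theta(u)|\le|u|^m$ for $m\ge2$. By Duhamel's formula, the wavefunctions evolved with $G$ and $G^0$ under the same noise differ at time $T$ by at most
\[
\frac1\hbar\int_0^{t_1}\sum_\pm\|(\hat x_t\pm\hat p_t)^m\psi_0\|\,dt
\]
in norm. This has expectation at most $C_m\hbar^{-1}T\ell^m$.

Combining the two cases gives $|\Xi-\Xi^0|\le C_m\hbar^{-1}T\ell^m$. Since $\ell\le\sigma^{\frac13}\le\hbar^{\min(\eta,1)/6}$, choosing $m$ large proves \eqref{eq:cutoff}. \qed

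\end{document}
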